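\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Motion of discrete interfaces in arbitrary periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the continuum limit of the Almgren--Taylor--Wang scheme for general periodic ferromagnetic energies of finite range on the square lattice, for every bounded initial set and every limit ratio $\gamma\in[0,+\infty]$ between time step and lattice spacing. Up to fattening, the whole family of discrete flows converges to a unique generalized crystalline flow. For $0<\gamma<+\infty$ the velocity of a side is a step function of its curvature, given by the rotation number of a monotone map on plane-like ground states. This extends a theorem of Braides and Scilla on rectangles in a medium with square inclusions. Opposite sides may have different speeds, so that a rectangle can drift. We also show that the corresponding statement is false in dimension three, where the velocity of a facet is not determined by its normal and its crystalline curvature.
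\end{abstract}

\section{Introduction}

The scheme of Almgren, Taylor and Wang \cite{ATW} builds a geometric evolution from a perimeter and a time step $\tau$. When the perimeter is the interfacial energy $P_\e$ of a spin system on $\e\Z^2$, it takes the form
\begin{equation}\label{intro}
E^{n+1}\ \hbox{ minimizes }\ E\mapsto P_\e(E)+\frac1\tau D_\e(E,E^n),
\end{equation}
where $D_\e$ is a dissipation that penalizes the distance from the previous set. In this paper we identify the limit of \eqref{intro}, as $\e$ and $\tau$ tend to zero, for periodic ferromagnetic interactions of finite range with no assumption on their geometry.

The problem was introduced by Braides, Gelli and Novaga \cite{BGN} for nearest-neighbour interactions of constant strength $\alpha$. They treated rectangles, polyrectangles and some more general sets. They found that in the critical regime $\tau/\e\to\gamma\in(0,+\infty)$ a convex side of length $L$ moves with speed $\frac1\gamma\lfloor 2\alpha\gamma/L\rfloor$, so that long sides are pinned. Braides and Scilla \cite{BS} added periodic square inclusions of stronger bonds. They proved that rectangles evolve with a speed $\frac1\gamma f(\gamma/L)$, where $f$ is the mean displacement of a one-dimensional iteration. The function $f$ depends on the inclusions, although the $\Gamma$-limit of $P_\e$ does not. The extension to other initial sets is indicated there in a remark.

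Later results in the critical regime concern rectangles in low-contrast periodic \cite{Sci1} and random \cite{Ruf} media, hexagons on the triangular lattice \cite{Sci2}, and octagons in a model with surfactant \cite{CFS}; see also the monograph \cite{BSol}. They rest on an explicit description of the discrete minimizers. Chambolle, De Gennaro and Morini \cite{CDM} allow arbitrary sets in any dimension, but their interactions are translation invariant and their scheme is modified so as to remove pinning. For general periodic media the static problem is well understood: plane-like ground states exist \cite{CdL}, and the homogenized Wulff shape $W$ is a polygon \cite{CK}. To our knowledge the limit of \eqref{intro} in such media had not been determined.

We show that this limit is the crystalline flow
\begin{equation}\label{law}
V=\frac1\gamma\, f_\nu(\gamma\kappa).
\end{equation}
Here $\nu$ is the inner normal of a side, which ranges over the normals of $W$, and $V$ is the velocity in the direction $\nu$. For a side of length $L$ we have $\kappa=1/L$ if it is convex, $\kappa=-1/L$ if it is concave, and $\kappa=0$ otherwise. Each $f_\nu$ is a non-decreasing step function, whose values are computed from a finite problem. Our main result (Theorem~\ref{main}) states that \eqref{law} has a unique level-set solution, and that the discrete flows from any bounded set converge to it, up to fattening. This holds for every choice of the minimizers and without passing to subsequences. The theorem includes the regimes $\gamma=0$ and $\gamma=+\infty$, with no condition on the rate at which $\tau/\e$ converges. For polygons it gives a system of differential inclusions (Theorem~\ref{polygons}), which contains the unique limit motions of \cite{BS}.

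There are two main difficulties. The first is that in a general medium the discrete minimizers have no explicit form. We compare them instead with unions of ground states, by means of a calibration which interpolates slowly, along each side, between the periodic calibrations of two adjacent vertices of $W$. Periodic calibrations are used for the static problem in \cite{CGN,CK}, and the definition of the velocity through a monotone, eventually periodic iteration is the idea of \cite{BS}.

The second difficulty is that \eqref{law} is discontinuous in $\kappa$, whereas the viscosity theory of crystalline flows \cite{GG,GP} assumes continuity. We define solutions through barriers, in the spirit of \cite{Ilm,BaSo}, and prove a comparison principle directly. As in \cite{GG,GP}, the proof compares facets at a point of least distance. A side that advances towards another set at positive distance is strictly longer than the side it faces, and this compensates for the jumps of $f_\nu$.

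Two restrictions in the theorem are necessary. Fattening occurs already in the homogeneous medium (Remark~\ref{fat}). In dimension three no law of the form \eqref{law} holds in general (Proposition~\ref{three}); we do not decide whether the scheme always converges there to some other evolution. Random coefficients, and coefficients depending on $\e$, are not considered.

Section~\ref{setting} introduces the energies and the scheme. In Section~\ref{motion} we construct the effective velocity, prove the consistency of the scheme and the comparison principle, and deduce the convergence theorems. Section~\ref{examples} is devoted to explicit computations and to the three-dimensional counterexample.

\section{Setting of the problem}\label{setting}

We write $\nu^\perp$ for the counterclockwise rotation of $\nu$ by a right angle. If $K\subset\R^2\times[0,+\infty)$, then $K(t)=\{x:(x,t)\in K\}$. The letter $C$ denotes constants independent of $\e$.

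\subsection{Periodic ferromagnetic energies}

We fix $N\in\mathbb N$, $R\ge1$, and coefficients $c_{ij}=c_{ji}\ge0$, for $i\ne j$ in $\Z^2$, such that
\begin{equation}\label{coeff}
c_{i+\sigma,j+\sigma}=c_{ij}\ \hbox{ for }\sigma\in N\Z^2,\qquad
c_{ij}=0\ \hbox{ if }|i-j|>R,\qquad c_{ij}>0\ \hbox{ if }|i-j|=1.
\end{equation}
A \emph{bond} is a pair with $c_{ij}>0$. It is \emph{cut} by $I\subset\Z^2$ if exactly one of its ends is in $I$. The energy of $I$ is
\[
P(I)=\sum_{i\in I,\ j\notin I}c_{ij}.
\]

A \emph{field} is a function $z_{ij}=-z_{ji}$ on the oriented bonds, and $\dv z(i)=\sum_j z_{ij}$. A field is \emph{admissible} if $|z_{ij}|\le c_{ij}$. It \emph{calibrates} $I$ if $z_{ij}=c_{ij}$ whenever $i\in I$ and $j\notin I$. The sets calibrated by a given field are stable under unions and intersections. Let $\cZ$ be the set of $N$-periodic admissible fields with zero divergence, and define
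\[
\langle z\rangle=\frac1{2N^2}\sum_{i\in[0,N)^2}\sum_j z_{ij}(j-i),\qquad W=\{\langle z\rangle: z\in\cZ\}.
\]
The set $\cZ$ is a centrally symmetric polytope, and it contains all small constant nearest-neighbour fields. Hence $W$ is a centrally symmetric convex polygon with non-empty interior. The linear forms that define $\cZ$ have integer coefficients, so the edges of $\cZ$ have rational directions. Each side of $W$ is parallel to the image of such an edge, and therefore has rational direction too.

By linear programming duality,
\begin{equation}\label{dual}
\varphi(\nu):=\max_{p\in W}p\cdot\nu=\min\Bigl\{\frac1{2N^2}\sum_{i\in[0,N)^2}\sum_jc_{ij}|\psi_j-\psi_i|:\ \psi_i-\nu\cdot i\hbox{ is $N$-periodic}\Bigr\}.
\end{equation}
Moreover, if $\psi$ is a minimizer and $z\in\cZ$ satisfies $\langle z\rangle\cdot\nu=\varphi(\nu)$, then
\begin{equation}\label{slack}
z_{ij}(\psi_j-\psi_i)=c_{ij}|\psi_j-\psi_i|\quad\hbox{on every bond.}
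\end{equation}
Chambolle and Kreutz \cite{CK} proved that $\varphi$ is the density of the $\Gamma$-limit of the scaled energies, so $W$ is the homogenized Wulff shape. Our proofs do not use this fact.

We label the vertices $p_k$ of $W$ cyclically and counterclockwise. The side $[p_{k-1},p_k]$ has length $\ell_k$ and outer unit normal $\nu_k$, and $\cN$ is the set of these normals. Thus
\[
p_k-p_{k-1}=\ell_k\nu_k^\perp,\qquad \nu_k^\perp\cdot\nu_{k-1}<0<\nu_k^\perp\cdot\nu_{k+1}.
\]
We choose $z^k\in\cZ$ with $\langle z^k\rangle=p_k$, and a positive multiple $q_k\in N\Z^2$ of $\nu_k^\perp$ with $|q_k|>2R$. For opposite vertices and sides we make opposite choices.

\subsection{The minimization scheme}

The signed distance from $J\subset\Z^2$ is
\[
d_J(i)=\min_{j\in J}\|i-j\|_\infty\ \hbox{ if }i\notin J,\qquad d_J(i)=-\min_{j\notin J}\|i-j\|_\infty\ \hbox{ if }i\in J.
\]
It satisfies $|d_J|\ge1$, it is non-increasing in $J$, and it changes sign when $J$ is replaced by its complement. The functional of \cite{BGN,BS} is
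\[
\e P(I)+\frac1\tau\sum_{i\in I\triangle J}\e^3|d_J(i)|.
\]
We divide it by $\e$ and drop a term independent of $I$. Given a finite set $I^0$, which may depend on $\e$, we then let $I^{n+1}$ be any minimizer among finite sets of
\begin{equation}\label{scheme}
I\mapsto P(I)+\mu\sum_{i\in I}d_{I^n}(i),\qquad \mu=\frac{\e^2}{\tau}.
\end{equation}
If $I^n$ is empty, so is $I^{n+1}$. The corresponding \emph{discrete flow} is
\[
E_\e(t)=\e I^{\lfloor t/\tau\rfloor}+[-\e/2,\e/2]^2.
\]
Throughout the paper $\e$ and $\tau$ tend to $0$ along a sequence, and
\[
\tau/\e\to\gamma\in[0,+\infty].
\]
The \emph{upper limit} of the discrete flows is the closed set of all cluster points of sequences $(x_\e,t_\e)$ with $x_\e\in E_\e(t_\e)$. Upper limits of the complements, and of the initial sets, are defined in the same way.

\section{Motion of an arbitrary set}\label{motion}

Minimality will be used only through the following statement, which holds in any dimension.

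\begin{prop}[Comparison with a calibrated set]\label{disc}
Let $(I^n)$ be given by \eqref{scheme}, or be the sequence of complements of such sets. Let $T\subset\Z^2$, and let $X\subset I^{n+1}\setminus T$ be a finite set which no bond joins to $I^{n+1}\setminus(T\cup X)$. Let $z$ be an admissible field, defined at least on the bonds with an end in $X$, such that $z_{ji}=c_{ji}$ for $j\in T$ and $i\in X$. If $\dv z+\mu d_{I^n}>0$ on $X$, then $X$ is empty.
\end{prop}

\begin{proof}
In both cases, removing $X$ from $I^{n+1}$ cannot lower the functional. Therefore
\[
0\le\sum_{i\in X}\Bigl(\sum_{j\in I^{n+1}\setminus X}c_{ij}-\sum_{j\notin I^{n+1}}c_{ij}-\mu d_{I^n}(i)\Bigr).
\]
The bonds in the first inner sum have $j\in T$, so that $c_{ij}=-z_{ij}$. In the second we use $c_{ij}\ge z_{ij}$. The values of $z$ on bonds inside $X$ cancel, and we obtain $\sum_X(\dv z+\mu d_{I^n})\le0$.
\end{proof}

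\subsection{Plane-like ground states}

We fix $k$ and write $\nu,\ell,q$ for $\nu_k,\ell_k,q_k$. If $X$ is invariant under translation by $q$, then $\sum_{X/q}$ denotes a sum over one period. A set $A\subset\Z^2$ is \emph{plane-like} if $A+q=A$ and $\{\nu\cdot i\le-M\}\subset A\subset\{\nu\cdot i\le M\}$ for some $M$. Its height and its energy per period are
\[
H(A)=\max_{i\in A}\nu\cdot i,\qquad P_q(A)=\sum_{i\in A/q}\ \sum_{j\notin A}c_{ij}.
\]
The \emph{ground states} are the plane-like sets that minimize $P_q$, and $\cG$ is the family of ground states. We also set
\begin{equation}\label{weight}
w=z^k-z^{k-1},\qquad m(i)=\frac12\sum_jw_{ij}\,\nu^\perp\cdot(j-i).
\end{equation}
The function $m$ is $N$-periodic and has mean value $\ell$. From now on, translations of lattice sets are by vectors of $N\Z^2$.

\begin{lem}\label{ground}
\emph{(i)} The family $\cG$ is non-empty and stable under translations, finite unions and finite intersections. Its elements are calibrated by both $z^{k-1}$ and $z^k$.

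\emph{(ii)} Every $A\in\cG$ contains $\{\nu\cdot i\le H(A)-C\}$, with $C$ independent of $A$. In particular $\cG$ is finite up to translations, and
\begin{equation}\label{distance}
\Bigl|d_A(i)-\frac{\nu\cdot i-H(A)}{\|\nu\|_1}\Bigr|\le C.
\end{equation}

\emph{(iii)} If $A\subset B$ are ground states, then $\sum_{(B\setminus A)/q}m\ge0$.
\end{lem}

\begin{proof}
(i) For a $q$-periodic field $y$ let $\Phi_y(A)=\sum_{i\in A/q}\sum_{j\notin A}y_{ij}$. If $A\subset B$ are plane-like, then
\begin{equation}\label{flux}
\Phi_y(B)-\Phi_y(A)=\sum_{(B\setminus A)/q}\dv y.
\end{equation}
Let $z$ be $z^{k-1}$ or $z^k$. By \eqref{flux}, $\Phi_z$ is constant on plane-like sets. We have $P_q(A)\ge\Phi_z(A)$, with equality if and only if $z$ calibrates $A$. By \eqref{slack}, equality holds for $A=\{\psi\le0\}$, where $\psi$ is a minimizer in \eqref{dual}. Hence the ground states are exactly the plane-like sets calibrated by $z$.

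(ii) A ground state $A$ cuts a bounded number of bonds per period. Suppose that a strip of width $2R+4$, parallel to $q$, contains no end of a cut bond but has cut bonds on both sides. Its sites are connected by nearest-neighbour bonds, so either all or none of them are in $A$. In the first case add to $A$ all the sites below the strip, and in the second remove all the sites above it. This lowers $P_q$, which is impossible. Hence all cut bonds lie in a strip of bounded width. The set $A$ is full below that strip and empty above it.

(iii) Let $X=B\setminus A$. By (i), $w$ vanishes on the bonds with exactly one end in $X$. Let $\psi$ be a minimizer in \eqref{dual} for the normal $\nu_{k+1}$. Then \eqref{slack} holds for $z^k$, so that $w_{ij}(\psi_j-\psi_i)\ge0$. Write $\psi_i=a\,\nu^\perp\cdot i+\tilde\psi_i$, where $a=\nu^\perp\cdot\nu_{k+1}>0$ and $\tilde\psi$ is $q$-periodic. Summing by parts,
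\[
0\le\sum_{i\in X/q}\sum_jw_{ij}(\psi_j-\psi_i)=2a\sum_{X/q}m-2\sum_{X/q}\tilde\psi\,\dv w=2a\sum_{X/q}m.\qedhere
\]
\end{proof}

\subsection{The effective velocity and the pinning threshold}

For $A\in\cG$ and $Y\in\R$ we consider the problem
\begin{equation}\label{cell}
\min_{B\in\cG}J_{A,Y}(B),\qquad J_{A,Y}(B)=\sum_{(B\setminus A)/q}(d_A-Ym)-\sum_{(A\setminus B)/q}(d_A-Ym).
\end{equation}
It describes one time step for a side with $\gamma\kappa=Y$. The term $d_A$ is the dissipation. The term $Ym$ is the surface energy released at the two ends of the side, distributed along its length. Note that
\[
J_{A,Y}(B')-J_{A,Y}(B)=\sum_{(B'\setminus B)/q}(d_A-Ym)\qquad\hbox{if }B\subset B'.
\]
By \eqref{distance} the sublevel sets of $J_{A,Y}$ are finite, so minimizers exist.

\begin{prop}\label{cellprop}
Let $B$ and $B'$ be minimizers of $J_{A,Y}$ and $J_{A',Y'}$, respectively.

\emph{(i)} We have $B\supset A$ if $Y\ge0$, and $B\subset A$ if $Y\le0$. If $|Y|\max|m|<1$, then $B=A$.

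\emph{(ii)} We have $\bigl|H(B)-H(A)-\|\nu\|_1\ell Y\bigr|\le C$, with $C$ independent of $A$ and $Y$.

\emph{(iii)} If $A\subset A'$ and $Y<Y'$, then $B\subset B'$.

\emph{(iv)} There is a locally finite set $\cS_\nu\subset\R$ such that, for $Y\notin\cS_\nu$, problem \eqref{cell} has a unique solution $S_YA$ for every $A$. The map $S_Y$ is locally constant in $Y$, preserves inclusions, and commutes with translations.
\end{prop}

\begin{proof}
(i) If $Y\ge0$ and $A\setminus B\ne\emptyset$, then $J_{A,Y}(A\cup B)<J_{A,Y}(B)$, by Lemma~\ref{ground}(iii) and because $d_A<0$ on $A$. For $Y\le0$ use $A\cap B$ instead. The last assertion follows from $|d_A|\ge1$.

(ii) By Lemma~\ref{ground}(ii) there is a fixed $\sigma\in N\Z^2$ with $\sigma\cdot\nu>0$ and $B-\sigma\subset B\subset B+\sigma$. One period of $(B+\sigma)\setminus B$ is a fundamental domain for $q\Z+\sigma\Z$, so $m$ has mean $\ell$ on it. By minimality, $d_A$ has mean at least $\ell Y$ on it. In the same way, $d_A$ has mean at most $\ell Y$ on $B\setminus(B-\sigma)$. On both sets $|\nu\cdot i-H(B)|\le C$, and we conclude by \eqref{distance}.

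(iii) Let $X=B\setminus B'$. Comparing $B$ with $B\cap B'$, and $B'$ with $B\cup B'$, we find
\[
Y'\sum_{X/q}m\le\sum_{X/q}d_{A'}\le\sum_{X/q}d_A\le Y\sum_{X/q}m.
\]
Since $\sum_{X/q}m\ge0$ and $Y<Y'$, all four terms vanish. If $Y'\ge0$, then $d_{A'}>0$ on $X$ by (i). If $Y'<0$, then $Y<0$ and $d_A<0$ on $X$. In both cases $X$ is empty.

(iv) For $Y$ in a bounded interval, (ii) leaves finitely many pairs $(A,B)$ to consider, up to translations. For each of them $J_{A,Y}(B)$ is affine in $Y$. Hence, outside a finite set of values of $Y$, the sets of minimizers are locally constant. Applying (iii) to two nearby values gives both uniqueness and monotonicity. Translation invariance is clear.
\end{proof}

Since $\cG$ is finite up to translations, each orbit of $S_Y$ satisfies $S_Y^{n+M}A=S_Y^nA+\sigma$ for all large $n$, with some $M\ge1$ and $\sigma\in N\Z^2$. The number $\sigma\cdot\nu/M$ does not depend on $A$. Indeed, $S_Y$ is monotone, and any ground state is contained in a translate of any other.

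\begin{defn}[Effective velocity]\label{velocity}
For $\nu\in\cN$ and $Y\notin\cS_\nu$ we set $f_\nu(Y)=\sigma\cdot\nu/M$. Equivalently,
\begin{equation}\label{rotation}
|H(S_Y^nA)-H(A)-nf_\nu(Y)|\le C(Y)\qquad\hbox{for all }A\in\cG,\ n\ge0.
\end{equation}
The \emph{effective velocity} in the direction $\nu=\nu_k$ is
\[
V_\nu(\kappa)=\begin{cases}0&\hbox{if }\gamma=0,\\[2pt] \gamma^{-1}f_\nu(\gamma\kappa)&\hbox{if }0<\gamma<+\infty,\\[2pt] \|\nu\|_1\ell_k\,\kappa&\hbox{if }\gamma=+\infty.\end{cases}
\]
We denote by $V_\nu^-(\kappa)$ and $V_\nu^+(\kappa)$ its left and right limits at $\kappa\in\R$.
\end{defn}

By Proposition~\ref{cellprop}, $f_\nu$ is a non-decreasing step function which vanishes near $0$, and $|f_\nu(Y)-\|\nu\|_1\ell Y|\le C$. Passing to complements in \eqref{cell} gives $f_{-\nu}(-Y)=-f_\nu(Y)$. Hence, in all regimes, $V^+_\nu$ is non-decreasing and upper semicontinuous, and
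\begin{equation}\label{Vprop}
\begin{gathered}
V_\nu^+(\kappa)\le V_\nu^-(\kappa')\ \hbox{ if }\kappa<\kappa',\qquad V^+_\nu(-\kappa)=-V^-_{-\nu}(\kappa),\\
0\le V_\nu^\pm(\kappa)\le C\kappa\ \hbox{ if }\kappa\ge0.
\end{gathered}
\end{equation}

\begin{oss}[Pinning threshold]\label{pinning}
For $Y>0$ the orbits of $S_Y$ are increasing, so $f_\nu(Y)=0$ exactly when $S_Y$ has a fixed point. Therefore $f_\nu$ vanishes on $(0,\overline Y_\nu)$ and is positive beyond $\overline Y_\nu$, where
\[
\overline Y_\nu=\max_{A\in\cG}\ \inf_{B\in\cG,\ B\supsetneq A}\ \frac{\sum_{(B\setminus A)/q}d_A}{\sum_{(B\setminus A)/q}m}.
\]
Here a quotient with zero denominator is $+\infty$. The critical length of a convex side with inner normal $\nu$ is $\gamma/\overline Y_\nu$.
\end{oss}

\subsection{Barriers and consistency of the scheme}

A \emph{Wulff-like set} is an intersection of half-planes $\{x\cdot\nu_k\ge b_k\}$, where $k$ runs either over all indices, or over two or three consecutive ones. We require that each inequality define a side of length $L_k\in(0,+\infty]$. With two indices the set is called a \emph{corner}. With three it is called a \emph{trapezoid}, and it has a bounded base and two unbounded walls. Since $W$ is centrally symmetric, the walls are parallel or diverge.

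\begin{defn}[Subflow]\label{subflow}
A \emph{barrier} consists of a bounded open set $U$ and closed sets $Q(t)$, $t_0\le t\le t_1$, of one of the following types.
\begin{itemize}
\item[(a)] $Q(t)$ is Wulff-like with a fixed set of indices. Each $b_k(t)$ is affine, with slope $v_k>V^+_{\nu_k}(1/L_k(t))$ for all $t$.
\item[(b)] $Q(t)=\{x\cdot\nu_k\ge b_k(t)\}$ is a half-plane. The function $b_k$ is affine with slope $v_k>V^+_{\nu_k}(-1/L)$, where $L$ is the width of $U$ in the direction $\nu_k^\perp$.
\end{itemize}
A closed set $K\subset\R^2\times[0,+\infty)$ is a \emph{subflow} if it \emph{avoids} every barrier. This means that the conditions
\begin{equation}\label{avoid}
K(t_0)\cap Q(t_0)\cap\overline U=\emptyset,\qquad K(t)\cap Q(t)\cap\partial U=\emptyset\quad\hbox{for all }t\in[t_0,t_1]
\end{equation}
imply $K(t)\cap Q(t)\cap\overline U=\emptyset$ for all $t\in[t_0,t_1]$.
\end{defn}

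Because of the symmetry in \eqref{Vprop}, the same notion serves for both phases. The next lemma provides a discrete counterpart of one side of a barrier.

\begin{lem}\label{moving}
Let $\nu\in\cN$ and $\kappa\ne0$, with $\gamma\kappa\notin\cS_\nu$ if $0<\gamma<+\infty$. Let $v>V_\nu(\kappa)$. There exist $v'\le v$, $\Lambda\ge0$ and $c_0>0$ with the following property. For every $b\in\R$ and all small $\e$ there are ground states $A^n$, and admissible fields $\zeta^n$ calibrating them, such that
\[
\e H(A^n)=b+v'n\tau+o(1)\qquad\hbox{uniformly for bounded }n\tau,
\]
and such that the inequality
\begin{equation}\label{key}
\e\omega\bigl(\Lambda\dv\zeta^{n+1}-\kappa m\bigr)+\mu d_{A^n}\ge c_0\e\qquad\hbox{on }\Z^2\setminus A^{n+1}
\end{equation}
holds for $\omega=1$. If $\kappa>0$, it holds for all $\omega\in[0,1]$.
\end{lem}

\begin{proof}
The inequality is affine in $\omega$, so only $\omega=0$ and $\omega=1$ need to be checked. If $\gamma=0$, then $\mu/\e\to+\infty$, and we take $A^n$ independent of $n$, $\zeta^n=z^k$ and $\Lambda=v'=0$. We may thus assume $\gamma>0$.

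\smallskip
{\bf Step 1: fields from inequalities.} Let $B\in\cG$, let $g$ be $q$-periodic, and let $\Lambda>0$ satisfy
\begin{equation}\label{cut}
\Lambda\bigl(P_q(B')-P_q(B)\bigr)+\sum_{(B'\setminus B)/q}g\ge0\qquad\hbox{for all plane-like }B'\supset B.
\end{equation}
We claim that some admissible field $\zeta$ calibrates $B$ and satisfies $\Lambda\dv\zeta+g\ge0$ outside $B$.

We use Gale's form of the max-flow min-cut theorem \cite{Gale}. On a finite graph, an admissible field with $\dv\zeta\ge\beta$ on a given set of vertices exists if, for every subset $X$ of that set, $\sum_X\beta$ does not exceed the total capacity of the bonds leaving $X$. By a diagonal argument the same is true on a countable, locally finite graph, with $X$ ranging over finite sets. We apply this to the graph $(\Z^2\setminus B)/q$, with $\beta(i)=\sum_{j\in B}c_{ij}-g(i)/\Lambda$. The hypothesis is then exactly \eqref{cut}. We extend the resulting field by $\zeta_{ji}=c_{ji}$ for $j\in B$, $i\notin B$, and by zero inside $B$. This proves the claim.

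Observe also that $P_q$ takes finitely many values below any given bound. Hence there is $c_1>0$ such that
\begin{equation}\label{gap}
P_q(B')-P_q(B)\ge c_1P_q(B')\ge c_1P_q(B)>0\qquad\hbox{for all plane-like }B'\notin\cG.
\end{equation}

{\bf Step 2: the case $0<\gamma<+\infty$.} Let $Y=\gamma\kappa$, choose $A^0$ with $\e H(A^0)=b+O(\e)$, and put $A^n=S_Y^nA^0$. By \eqref{rotation} the heights behave as required, with $v'=V_\nu(\kappa)$. For $A\in\cG$ and $B=S_YA$ let
\[
g=\gamma^{-1}\bigl(d_A-\eta|d_A|-Ym\bigr),\qquad 0<\eta\le\tfrac12.
\]
Since $B$ is the only minimizer, $\sum_{(B'\setminus B)/q}(d_A-Ym)>0$ for every ground state $B'\supsetneq B$. For $\eta=\frac12$, only finitely many $B'$ make the sum in \eqref{cut} negative, because $g\to+\infty$ as $\nu\cdot i\to+\infty$. So for small $\eta$ that sum is non-negative for all ground states $B'\supset B$. It is also bounded below over all plane-like $B'\supset B$. By \eqref{gap}, condition \eqref{cut} holds for large $\Lambda$. As $\cG$ is finite up to translations, $\eta$ and $\Lambda$ can be chosen independently of $A$.

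The field given by Step 1 satisfies, outside $B$,
\[
\e(\Lambda\dv\zeta-\kappa m)+\mu d_A\ge\frac{\e\eta}\gamma|d_A|+\Bigl(\mu-\frac\e\gamma\Bigr)d_A\ge\frac{\e\eta}{2\gamma}
\]
for small $\e$, since $\mu/\e\to1/\gamma$. If $\kappa>0$, then $B\supset A$, so that $\mu d_A\ge\mu$ outside $B$. This is the case $\omega=0$.

\smallskip
{\bf Step 3: the case $\gamma=+\infty$.} The function $g=\kappa(\ell-m)$ is $N$-periodic with zero mean, so $g=\dv y$ for some $N$-periodic field $y$. The flux $\Phi_y$ is translation invariant, and therefore has a minimizer $B$ on $\cG$. By \eqref{flux}, the sum in \eqref{cut} equals $\Phi_y(B')-\Phi_y(B)$. This is non-negative if $B'\in\cG$, and is always at least $-CP_q(B')$. By \eqref{gap}, condition \eqref{cut} holds for large $\Lambda$.

Let $v'=v$. Let $A^n$ be translates of $B$ with $\e H(A^n)=b+vn\tau+O(\e)$, and let $\zeta^n$ be the corresponding translates of the field of Step 1. Outside $A^{n+1}$ we have $\Lambda\dv\zeta^{n+1}-\kappa m\ge-\kappa\ell$. By \eqref{distance} we also have there
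\[
\mu d_{A^n}\ge\e\,\frac{v}{\|\nu\|_1}-C\mu.
\]
Since $\mu=o(\e)$ and $v>\|\nu\|_1\ell\kappa$, this gives \eqref{key} for $\omega=1$, and also for $\omega=0$ if $\kappa>0$.
\end{proof}

\begin{prop}[Consistency]\label{consistency}
The upper limit $K$ of a sequence of discrete flows is a subflow, and $K(0)$ is contained in the upper limit of the initial sets. The same holds for the complements.
\end{prop}

\begin{proof}
We use only Proposition~\ref{disc}, so one proof covers both statements. Suppose that a barrier satisfies \eqref{avoid}, and that $K(t)\cap Q(t)\cap\overline U$ is non-empty for a first time $t_*>t_0$. Put $Q_*=Q(t_*)$.

\smallskip
{\bf Step 1: interpolation along the sides.} For each side of $Q_*$ choose a value $\kappa_k$ allowed in Lemma~\ref{moving}, with $v_k>V_{\nu_k}(\kappa_k)$. In case (a) we take $\kappa_k>1/L_k(t_*)$, and in case (b) we take $-1/L<\kappa_k<0$. Next we choose smooth functions $\theta_k,\omega_k$ of $s=\nu_k^\perp\cdot x$ with
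\[
\theta_k'=-\kappa_k\omega_k,\qquad 0\le\omega_k\le1.
\]
In case (b) let $\omega_k=1$. Since $|\kappa_k|L<1$, we can arrange that $0<\theta_k<1$ on $\overline U$.

In case (a), as $s$ increases, a bounded side $k$ runs from its vertex on side $k+1$ to its vertex on side $k-1$. Since $\kappa_kL_k(t_*)>1$, we can let $\theta_k$ decrease from $1$ to $0$, with $\omega_k$ supported strictly between these two vertices. On an unbounded side let $\omega_k=0$, and let $\theta_k=1$ or $\theta_k=0$ according as its vertex lies on side $k+1$ or on side $k-1$. Then fix $\delta>0$ so small that:
\begin{itemize}
\item the $2\delta$-neighbourhoods of two sides meet only if these are adjacent sides $k$ and $k+1$, and only where $\theta_k=1$, $\theta_{k+1}=0$ and $\omega_k=\omega_{k+1}=0$;
\item the points of the $2\delta$-neighbourhood of side $k$ where $\omega_k\neq0$ have distance at least $\delta$ from the half-planes $\{x\cdot\nu_l\le b_l(t_*)\}$, $l\ne k$.
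\end{itemize}

{\bf Step 2: the discrete barrier.} Take $t_0\le t'<t_*<t''$ and $\eta>0$. Apply Lemma~\ref{moving} to each side, with $b=b_k(t')-\eta$, counting the steps from $n_0=\lfloor t'/\tau\rfloor$. This gives ground states $A_k^n$, and we set $T^n=\bigcup_kA^n_k$. Up to a distance $o(1)$ from the boundary, $\e(\Z^2\setminus T^n)$ consists of the lattice points of
\[
\widetilde Q(t)=\bigcap_k\bigl\{x\cdot\nu_k\ge b_k(t')-\eta+v_k'(t-t')\bigr\},\qquad t=n\tau.
\]
If $t',t''$ are close to $t_*$ and $\eta$ is small, then $K(t)\cap\widetilde Q(t)\cap\partial U=\emptyset$ on $[t',t'']$, because $K$ is closed. In case (a) we also require that each side of $\widetilde Q(t)$ stay within distance $\delta/4$ of the corresponding side of $Q_*$. Decreasing $\eta$ further, we have $K(t')\cap\widetilde Q(t')\cap\overline U=\emptyset$.

Since $v_k'\le v_k$, the set $Q_*$ lies in the interior of $\widetilde Q(t_*)$. We therefore reach a contradiction once we prove, for small $\e$, that
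\begin{equation}\label{induction}
I^n\cap\e^{-1}U\subset T^n\qquad\hbox{for }n_0\le n\le t''/\tau.
\end{equation}

{\bf Step 3: the calibration.} Fix $n$. Near side $k$, dropping the index from the quantities attached to this side, we define
\begin{equation}\label{calib}
z_{ij}=(1-\e\Lambda\omega)\bigl((1-\theta)z^{k-1}_{ij}+\theta z^k_{ij}\bigr)+\e\Lambda\omega\,\zeta^{n+1}_{ij},
\end{equation}
where $\theta$ and $\omega$ are evaluated at the point $\e(i+j)/2$. This is a convex combination of admissible fields that calibrate $A_k^{n+1}$, so it has both properties. We expand $\theta$ and $\omega$ around $\e i$. Using $\dv z^{k-1}=\dv z^k=0$ and \eqref{weight}, we get
\begin{equation}\label{div}
\dv z=\e\theta'm+\e\Lambda\omega\dv\zeta^{n+1}+O(\e^2)=\e\omega\bigl(\Lambda\dv\zeta^{n+1}-\kappa m\bigr)+O(\e^2),
\end{equation}
uniformly in $i$ and $n$.

In case (b) we use \eqref{calib} on a neighbourhood of $\overline U$. In case (a) we use it on the $2\delta$-neighbourhood of side $k$; where two such neighbourhoods overlap, the definitions agree. We then multiply by a Lipschitz cut-off, which is $1$ on the $\delta$-neighbourhood of $\partial Q_*$ and vanishes outside the $\frac32\delta$-neighbourhood. A bond from $A^{n+1}_k$ to the complement of $T^{n+1}$ lies, after scaling, within $\delta/2$ of side $k$. Hence the resulting field calibrates $T^{n+1}$.

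In both cases $|\dv z|\le C\e$. Since $\tau\to0$, for each fixed $\rho>0$ and small $\e$ we have
\begin{equation}\label{far}
\dv z+\mu\,\frac\rho\e\ge\e\Bigl(\frac\rho\tau-C\Bigr)>0.
\end{equation}
We claim that
\begin{equation}\label{positive}
\dv z+\mu d_{T^n}>0\qquad\hbox{on }\e^{-1}U\setminus T^{n+1}.
\end{equation}
In case (b) this follows from \eqref{div} and \eqref{key}. In case (a), \eqref{key} with $\omega=0$ shows that $\mu d_{T^n}=\min_l\mu d_{A^n_l}\ge c_0\e$ outside $T^{n+1}$. If $\e d_{T^n}(i)\ge\delta/8$, we use \eqref{far}. Otherwise $\e i$ is within $\delta/2$ of some side $k$, and \eqref{div} applies. If $\omega_k(\e i)=0$, then $\dv z(i)=O(\e^2)$ and we are done. If $\omega_k(\e i)\ne0$, then $d_{T^n}(i)=d_{A^n_k}(i)$ by the choice of $\delta$, and we use \eqref{key}.

\smallskip
{\bf Step 4: induction.} By Step 2 and the definition of $K$, \eqref{induction} holds for $n=n_0$ and small $\e$. For the same reason there is $\rho>0$ such that, for small $\e$ and all the steps considered, $\e(I^n\setminus T^n)$ has $\ell^\infty$-distance more than $\rho$ from $\partial U$.

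Assume \eqref{induction} for $n$, and let $X=(I^{n+1}\setminus T^{n+1})\cap\e^{-1}U$. No bond joins $X$ to the rest of $I^{n+1}\setminus T^{n+1}$. If $i\in X$, then $I^n\subset T^n$ in the $\ell^\infty$-ball of radius $\rho/\e$ around $i$. Moreover $\e d_{T^n}(i)\ge-o(1)$, since $i\notin T^{n+1}$. These two facts give
\[
d_{I^n}(i)\ge\min\{d_{T^n}(i),\rho/\e\}.
\]
By \eqref{far} and \eqref{positive}, Proposition~\ref{disc} applies and $X$ is empty. This proves \eqref{induction}.

\smallskip
{\bf Step 5: the initial time.} Let $x$ be outside the upper limit of the initial sets. Choose $r>0$ so that $Q_*=x+rW$ is disjoint from that limit, and let $U$ be a large disc. Repeat the construction with $t'=t_*=0$ and with large speeds $v_k$. Now \eqref{induction} holds for $n=0$ by the choice of $r$, and $\widetilde Q(t)$ does not meet $\partial U$. Hence \eqref{induction} holds up to a positive time, and $x\notin K(0)$.
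\end{proof}

\subsection{A comparison principle}

\begin{lem}\label{tools}
Let $K$ be a subflow.

\emph{(i)} If $t_0\le t$, then $K(t)\subset K(t_0)+C\sqrt{t-t_0}\,W$.

\emph{(ii)} The set $K$ also avoids, in the sense of Definition~\ref{subflow}:
\begin{itemize}
\item a corner at rest;
\item a half-plane with inner normal $\nu$ and speed $v\ge V^+_\nu(-1/L)$, with $L$ as in \emph{(b)};
\item a trapezoid whose walls are at rest, and whose base has inner normal $\nu$, initial length at least $L$, and speed $v\ge V^+_\nu(1/L)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $x+rW$ does not meet $K(t_0)$. By \eqref{Vprop} there is a constant $C_1$ such that $x+(r-C_1(t-t_0)/r)W$ is a barrier for $t-t_0\le r^2/(2C_1)$, with $U$ a large disc. Hence $x\notin K(t)$ for these times.

(ii) We may assume that the time interval is $[0,h]$. By compactness, \eqref{avoid} persists under small perturbations of the $b_k$. In the first two cases add $-\eta+\eta t/h$ to each $b_k(t)$. This gives a barrier which contains the original sets. In the third case add $-\eta+\eta t/(2h)$ for the walls and $-\eta'+\eta't/h$ for the base. If $\eta'$ is small compared with $\eta$, the base keeps length at least $L$, and we again obtain such a barrier.
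\end{proof}

\begin{prop}[Comparison principle]\label{comparison}
Let $K$ and $G$ be subflows. If $K(0)$ is compact and disjoint from $G(0)$, then $K\cap G=\emptyset$.
\end{prop}

\begin{proof}
By Lemma~\ref{tools}(i) we may assume that $K(0)$ and $G(0)$ are non-empty. Let $\|\cdot\|$ be the norm whose unit ball is the sum of $W$ and the unit disc. Its spheres are $C^1$ curves, made of segments with normals in $\cN$ joined by circular arcs. Let $\delta>0$ be the distance between $K(0)$ and $G(0)$ in this norm. We show that the distance between $K(t)$ and $G(t)$ is never less than $\delta$.

Otherwise, consider the infimum of the times at which it is less than $\delta$. By Lemma~\ref{tools}(i), the distance at that time is still at least $\delta$. We take that time as the origin. Along a sequence $h\to0^+$ we find
\[
x_h\in K(h),\qquad y_h\in G(h),\qquad\|y_h-x_h\|<\delta.
\]
We may assume that $x_h\to x\in K(0)$ and $y_h\to y\in G(0)$, so that $\|y-x\|=\delta$. Let $n$ be the outer normal at $y-x$ to the sphere of radius $\delta$.

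\smallskip
{\bf Step 1: ancestors.} Given consecutive normals $\nu,\nu'\in\cN$, write $\xi\preceq\xi'$ if $\xi\cdot\nu\le\xi'\cdot\nu$ and $\xi\cdot\nu'\le\xi'\cdot\nu'$. The set $\Gamma(\xi)=\{\xi':\xi\preceq\xi'\}$ is a corner. We say that $(x_h)$ \emph{has ancestors} if there are $x_h'\in K(0)$ with $x_h\preceq x_h'$ and $x_h'\to x$. We say that $(y_h)$ has ancestors if there are $y_h'\in G(0)$ with $y_h'\preceq y_h$ and $y_h'\to y$. We shall use two facts.

(A) \emph{If $y-x$ lies on the closed arc with normals between $\nu$ and $\nu'$, the two sequences cannot both have ancestors.} Indeed, near $y-x$ the gradient of the norm is a non-negative combination of $\nu$ and $\nu'$. So we would have $\delta\le\|y_h'-x_h'\|\le\|y_h-x_h\|$.

(B) \emph{Let $U$ be a bounded open set containing $x_h$. If $K(t)\cap\Gamma(x_h)\cap\partial U=\emptyset$ for $0\le t\le h$, then $K(0)$ meets $\Gamma(x_h)\cap\overline U$.} This is Lemma~\ref{tools}(ii) for a corner. Since $K$ is closed, it follows that $(x_h)$ has ancestors whenever $K(0)\cap\Gamma(x)\cap\overline U=\{x\}$ for some bounded open neighbourhood $U$ of $x$. The same holds for $(y_h)$, with the order reversed.

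\smallskip
{\bf Step 2: the case $n\notin\cN$.} Now $n$ lies strictly between two consecutive normals $\nu,\nu'$, so every non-zero direction in $\Gamma(0)$ has positive product with $n$. The open ball of radius $\delta$ around $y$ is disjoint from $K(0)$ and has inner normal $n$ at $x$. It therefore contains all points of $\Gamma(x)\setminus\{x\}$ close to $x$. By (B), the sequence $(x_h)$ has ancestors. By symmetry so does $(y_h)$, and this contradicts (A).

\smallskip
{\bf Step 3: contact along a side.} Let $n=\nu=\nu_k$. We use the coordinates $s=\nu^\perp\cdot\xi$ and $r=\nu\cdot\xi$. Let $D$ be the translate of the ball of radius $\delta$ whose side with normal $\nu$ is $[-a,a]\times\{0\}$, where $a=\delta\ell_k/2$. After translating $K$ and $G$ separately, we may assume that
\[
r(x)=r(y)=0,\qquad |s(x)-s(y)|\le a,\qquad y_h-x_h\in\operatorname{int}D,
\]
and that $G(0)-K(0)$ does not meet $\operatorname{int}D$. In particular,
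\begin{equation}\label{cross}
r(y_h)<r(x_h).
\end{equation}

Link a point of $K(0)\cap\{r=0\}$ to a point of $G(0)\cap\{r=0\}$ if their abscissae differ by at most $a$. In the resulting bipartite graph, consider the connected component of $x$ and $y$. Let $Z_K$ and $Z_G$ be the sets of abscissae of its points in $K(0)$ and in $G(0)$, respectively. They are bounded, because $K(0)$ is bounded.

They are also closed. Indeed, let linked pairs $(s_j,s_j')\in Z_K\times Z_G$ converge to $(s,s')$. Then $s$ and $s'$ are linked. The numbers $s'-s_j$ and $s_j'-s$ have the same limit, and their sum has modulus at most $2a$. So for large $j$ one of them has modulus at most $a$, and $s,s'$ belong to the component.

By connectedness, the sets
\[
I_K=Z_G+[-a,a],\qquad I_G=Z_K+[-a,a]
\]
are compact intervals. Fix $M$ larger than the moduli of the cotangents of all angles between consecutive normals, and let
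\[
\Sigma_K=\{0\le r\le\rho,\ \dist(s,I_K)\le Mr\},\qquad \Sigma_G=\{-\rho\le r\le0,\ \dist(s,I_G)\le M|r|\}.
\]
Since $\partial D$ is $C^1$, there is $\rho\in(0,a/M)$ such that $(s,-r)\in\operatorname{int}D$ whenever $0<r\le\rho$ and $|s|\le a+Mr$. For this $\rho$ we have
\begin{equation}\label{wedge}
K(0)\cap\Sigma_K=Z_K\times\{0\},\qquad G(0)\cap\Sigma_G=Z_G\times\{0\}.
\end{equation}

Call $K$ \emph{concave} if both endpoints of $I_K$ belong to $Z_K$, and likewise for $G$. If $G$ is concave, then $I_K=I_G+[-a,a]$, so $Z_K$ lies in the interior of $I_K$. Thus at most one of the two sets is concave. Define
\[
v=\begin{cases}V^+_\nu(1/|I_K|)&\hbox{if $K$ is concave},\\ -V^+_{-\nu}(1/|I_G|)&\hbox{if $G$ is concave},\\ 0&\hbox{otherwise.}\end{cases}
\]
The situation is symmetric under the exchange of $(K,\nu,v)$ with $(G,-\nu,-v)$.

\smallskip
{\bf Step 4: speed of the sides.} We claim that, for $s_0$ in the interior of $I_K$,
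\begin{equation}\label{speed}
K(t)\subset\{r\le vt\}\quad\hbox{in a fixed neighbourhood of }(s_0,0),\hbox{ for all small }t.
\end{equation}
In each of the three cases below we apply Lemma~\ref{tools}(ii) to a set which starts at height $r=\eta>0$, and then let $\eta\to0$. The initial condition in \eqref{avoid} follows from \eqref{wedge}. So does the condition on $\partial U$, for a time independent of $\eta$, because $K$ is closed.

If $K$ is concave, let $Q$ be the trapezoid with base $I_K\times\{0\}$ and inner normals $\nu_{k-1},\nu_k,\nu_{k+1}$. Use $Q\cap\{r\ge\eta+vt\}$ in a rectangle $U=(-M',M')\times(-\rho,\rho)$ with $M'$ large. Here $Q\cap\partial U$ is contained in $\Sigma_K\cap\{r=\rho\}$.

If $G$ is concave, let $U=(\min Z_K-a/2,\ \max Z_K+a/2)\times(-\rho,\rho)$. The set $\partial U\cap\{r\ge0\}$ lies in $\Sigma_K$ and does not meet $K(0)$. The width of $U$ is $L=|I_G|-a$, which is strictly less than $|I_G|$. By \eqref{Vprop},
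\[
V^+_\nu(-1/L)=-V^-_{-\nu}(1/L)\le-V^+_{-\nu}(1/|I_G|)=v.
\]
So the half-plane $\{r\ge\eta+vt\}$ gives \eqref{speed} for $s_0\in Z_K$. For the other values of $s_0$ we have $(s_0,0)\notin K(0)$, and \eqref{speed} is immediate.

If neither set is concave, some endpoint $s_1$ of $I_K$ is not in $Z_K$. Suppose that it is the left one, the other case being analogous. Let $Q$ be the corner with inner normals $\nu_{k-1},\nu_k$ and vertex at the right endpoint. Use the corner $Q\cap\{r\ge\eta\}$, at rest, in $U=(s_1,M')\times(-\rho,\rho)$. Again $Q\cap\partial U$ lies in $\Sigma_K$ and does not meet $K(0)$. This proves \eqref{speed}.

\smallskip
{\bf Step 5: conclusion.} By \eqref{cross}, along a subsequence either $r(x_h)>vh$ or $r(y_h)<vh$. By symmetry we assume the former. Then \eqref{speed} shows that $s(x)$ is an endpoint of $I_K$. In particular $G$ is not concave, so $v\ge0$.

Suppose that $s(x)$ is the right endpoint; for the left one, replace $\nu_{k-1}$ by $\nu_{k+1}$ below. Then
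\[
s(y)=\max Z_G=s(x)-a.
\]
Thus $y-x$ is an endpoint of the arc of $\partial D$ with normals between $\nu_{k-1}$ and $\nu_k$. We use the order defined by these two normals, and show that both sequences have ancestors. This contradicts (A).

The corner $\{\xi\preceq y\}$ meets the line $\{r=0\}$ in the half-line $s\ge s(y)$. Near $y$ it is contained in $\Sigma_G$, since $I_G\supset[s(y),s(y)+2a]$. By \eqref{wedge}, its only point in $G(0)$ near $y$ is $y$ itself. By (B), the sequence $(y_h)$ has ancestors.

For $(x_h)$ take $U=(s(x)-a,s(x)+a)\times(-\rho,\rho)$, so that $\Gamma(x)\cap\overline U\subset\Sigma_K$. Suppose that, along a subsequence, there are points $\xi_h\in K(t_h)\cap\Gamma(x_h)\cap\partial U$ with $0\le t_h\le h$. By \eqref{wedge} they converge to $(s(x)-a,0)$, whose abscissa is interior to $I_K$. Then \eqref{speed} gives
\[
r(\xi_h)\le vt_h\le vh<r(x_h),
\]
which contradicts $x_h\preceq\xi_h$. Hence (B) provides $x_h'\in K(0)\cap\Gamma(x_h)\cap\overline U$ for small $h$. Since $r(x_h')>0$, \eqref{wedge} forces $s(x_h')>s(x)$. Every cluster point of $(x_h')$ belongs to $K(0)\cap\Sigma_K$, and therefore equals $x$. So $(x_h)$ has ancestors.
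\end{proof}

\subsection{The homogenized limit motion}

We can now prove the main result. A bounded initial set is described by a function $u_0$ which is negative inside it and positive outside, for instance its signed distance.

\begin{thm}[Convergence for arbitrary initial sets]\label{main}
Let the coefficients satisfy \eqref{coeff}, and let $\gamma\in[0,+\infty]$. Let $u_0:\R^2\to\R$ be continuous, with $u_0(x)\to+\infty$ as $|x|\to+\infty$.

\emph{(i)} There is a unique continuous function $u$ on $\R^2\times[0,+\infty)$ such that $u(\cdot,0)=u_0$ and all the sets $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are subflows.

\emph{(ii)} Let $\e,\tau\to0$ with $\tau/\e\to\gamma$. Let $E_\e(t)$ be any discrete flows whose initial sets eventually contain each compact subset of $\{u_0<0\}$, and eventually miss each compact subset of $\{u_0>0\}$. Then
\[
\chi_{E_\e(t)}(x)\longrightarrow\begin{cases}1&\hbox{locally uniformly on }\{u<0\},\\0&\hbox{locally uniformly on }\{u>0\}.\end{cases}
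\]
In particular, if $\{u=0\}$ has zero measure, the characteristic functions converge to $\chi_{\{u<0\}}$ in $L^1_{\rm loc}(\R^2\times[0,+\infty))$. This is the case for the datum $u_0-\lambda$, for all but countably many $\lambda$.
\end{thm}

\begin{proof}
(i) Let $u$ and $u'$ be two such functions, and let $\lambda<\lambda'$. By Proposition~\ref{comparison}, the sets $\{u\le\lambda\}$ and $\{u'\ge\lambda'\}$ are disjoint. Hence $u'\le u$, and uniqueness follows by symmetry.

For existence, take for each $\lambda$ discrete flows starting from $\{i:u_0(\e i)\le\lambda\}$. Let $K_\lambda$ be their upper limit, and $G_\lambda$ that of their complements. These two sets cover $\R^2\times[0,+\infty)$. By Proposition~\ref{consistency} they are subflows, with $K_\lambda(0)\subset\{u_0\le\lambda\}$ and $G_\lambda(0)\subset\{u_0\ge\lambda\}$. By Proposition~\ref{comparison}, $K_\lambda\cap G_{\lambda'}=\emptyset$ for $\lambda<\lambda'$. It follows that $K_\lambda$ increases and $G_\lambda$ decreases with $\lambda$.

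Define $u(x,t)=\inf\{\lambda:(x,t)\in K_\lambda\}$. This is finite by Lemma~\ref{tools}(i), and $u(\cdot,0)=u_0$. Moreover
\[
\{u\le\lambda\}=\bigcap_{\lambda'>\lambda}K_{\lambda'},\qquad\{u\ge\lambda\}=\bigcap_{\lambda'<\lambda}G_{\lambda'}.
\]
These sets are closed, so $u$ is continuous. They are subflows: if a nested intersection of closed sets satisfies \eqref{avoid}, then by compactness so does one of its members.

(ii) Let $K$ and $G$ be the upper limits of the flows and of their complements. They are subflows, with $K(0)\subset\{u_0\le0\}$ and $G(0)\subset\{u_0\ge0\}$. By Proposition~\ref{comparison}, for every $\lambda>0$ the set $K$ misses $\{u\ge\lambda\}$ and the set $G$ misses $\{u\le-\lambda\}$. Thus $K\subset\{u\le0\}$ and $G\subset\{u\ge0\}$, which is the stated convergence. Finally, at most countably many level sets of $u$ have positive measure.
\end{proof}

Next we check that this evolution is the one described by \eqref{law}. A simple closed polygon is \emph{admissible} if adjacent sides have normals that are consecutive in $\cN$. For a side $F$ we set $\kappa_F=1/|F|$ if both its vertices are convex, $\kappa_F=-1/|F|$ if both are concave, and $\kappa_F=0$ otherwise. A \emph{polygonal flow} is a family $\Pi(t)$ of admissible polygons obtained by moving the sides, none of which vanishes. A side $F$ with inner normal $\nu$ lies on a line $\{x\cdot\nu=b_F(t)\}$, and we require that $b_F$ be Lipschitz and
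\begin{equation}\label{ode}
\dot b_F(t)\in\bigl[V_\nu^-(\kappa_F(t)),\,V_\nu^+(\kappa_F(t))\bigr]\qquad\hbox{for almost every }t.
\end{equation}

\begin{thm}[Motion of polygons]\label{polygons}
Let $\Pi(t)$, $0\le t\le t_1$, be a polygonal flow. Assume that every polygonal flow from $\Pi(0)$ agrees with it as long as both are defined. Let $u_0$ be the signed distance from $\Pi(0)$. Then, for $t\le t_1$, the function $u(\cdot,t)$ is negative in the interior of $\Pi(t)$ and positive outside $\Pi(t)$. Hence all the discrete flows of Theorem~\ref{main}\emph{(ii)} converge to $\Pi(t)$.
\end{thm}

\begin{proof}
{\bf Step 1: polygonal flows are subflows.} We show that any polygonal flow, extended by the empty set after its final time, is a subflow. The same proof applies to the closure of its exterior. Suppose that a barrier satisfies \eqref{avoid} and first meets $\Pi(t)$ in $U$ at a time $t_*$, at a point $x$. At that time neither set meets the interior of the other in $U$.

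Let $F$ be a side of $\Pi(t_*)$ through $x$ with outer normal $\nu_k$. Let $F'$ be a side of $Q(t_*)$ through $x$ with inner normal $\nu_k$. By \eqref{Vprop}, $F$ moves in the direction $\nu_k$ with velocity at most $V^+_{\nu_k}(-\kappa_F)$. We claim that this is less than $v_k$. Note that $F\cap F'$ is connected and misses $\partial U$, so it lies in $U$.

In case (a) the claim is clear if $\kappa_F\ge0$. If $\kappa_F<0$, then $F'$ cannot extend beyond a vertex of $F$, since it would enter the interior of $\Pi(t_*)$. Hence $F'\subset F$ and $-\kappa_F\le1/|F'|$. In case (b) we have $F\subset U$ and both vertices of $F$ are convex, so $-\kappa_F\le-1/L$. The claim follows in both cases.

By upper semicontinuity, $F$ is slower than $F'$ at all times near $t_*$. So, shortly before $t_*$, the line of $F$ lies strictly beyond that of $F'$, for every such pair. Near $x$, each of the two sets is a half-plane or an angle with consecutive normals. If both are convex there, they can only be separated along one of their common normals. If $\Pi(t_*)$ has a concave vertex at $x$, then $Q(t_*)$ has a vertex there with the same two normals. In either case the two sets meet near $x$ shortly before $t_*$, a contradiction.

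\smallskip
{\bf Step 2: approximation.} The right-hand side of \eqref{ode} is upper semicontinuous, with non-empty compact convex values. For such inclusions solutions exist locally, and uniform limits of solutions are solutions \cite{Fil}. Move all sides of $\Pi(0)$ outwards, or inwards, by a small $\eta$. By the uniqueness assumption, polygonal flows $\Pi^{\pm\eta}$ from these data exist on $[0,t_1]$ and converge to $\Pi$ as $\eta\to0$. By Step 1 and Proposition~\ref{comparison}, we have $u<0$ on $\Pi^{-\eta}(t)$ and $u>0$ outside $\Pi^{+\eta}(t)$. It remains to let $\eta\to0$.
\end{proof}

Applying this theorem to centrally symmetric convex polygons with generic side-lengths, we see that $f_\nu$ is determined by the discrete flows. Hence it does not depend on the choice of $z^k$ and $q_k$.

\begin{oss}[Fattening]\label{fat}
The set $\{u=0\}$ may have interior, and then the limit may depend on the approximation of the initial set. The following example is from \cite{BGN}. In the homogeneous medium take a rectangle with sides $L_1=2\alpha\gamma<L_2$. Slightly larger rectangles are at rest, while for slightly smaller ones $L_2$ initially decreases at the rate $2/\gamma$. By a diagonal argument, both behaviours are limits of discrete flows. For such degenerate data it is shown in \cite{BGN,BS}, in their media, that every limit of flows from discrete rectangles is a rectangle. In this situation Theorem~\ref{main} gives only the inner and outer bounds.

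For a star-shaped set, fattening is exceptional also with respect to $\gamma$. Let $u_0+1$ be positively homogeneous of degree one, and let $u^\gamma$ be the solution with parameter $\gamma\in(0,+\infty)$. By scaling and uniqueness,
\[
u^\gamma(x,t)+1=\gamma\bigl(u^1(x/\gamma,t/\gamma^2)+1\bigr).
\]
Hence $\{u^\gamma=0\}$ has zero measure for all but countably many $\gamma$.
\end{oss}

\section{Computation of the velocity in some examples}\label{examples}

\subsection{Media with straight ground states}

Consider nearest-neighbour coefficients $c_{ij}\ge\alpha$. Call a horizontal or vertical line of the dual lattice an \emph{$\alpha$-line} if it crosses only bonds of strength $\alpha$. Assume that there are $\alpha$-lines in both directions. Then $W=[-\alpha,\alpha]^2$, we can take for $z^k$ the constant fields with components $\pm\alpha$, and $m\equiv2\alpha$. The ground states are the half-planes bounded by $\alpha$-lines. For $Y>0$, advancing by $n$ layers gives
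\[
J_{A,Y}=|q|\Bigl(\frac{n(n+1)}2-2\alpha Yn\Bigr).
\]
So $S_Y$ selects the $\alpha$-line nearest to the position which lies $2\alpha Y-\frac12$ ahead of the present one. If $g$ is the largest distance between consecutive parallel $\alpha$-lines, Remark~\ref{pinning} gives the critical length $4\alpha\gamma/(g+1)$ for sides in that direction.

\begin{example}[Square inclusions]
For the medium of \cite{BS}, with inclusions of size $N_\beta$, this is the iteration studied there, and $g=N_\beta+1$. We recover the velocity function of \cite{BS} and the threshold $4\alpha\gamma/(N_\beta+2)$. Theorem~\ref{polygons} gives the unique limit motions of rectangles found there, and Theorem~\ref{main} extends them to all bounded initial sets.
\end{example}

\begin{example}[A drifting rectangle]
Let all bonds have strength $\alpha$, except the vertical bonds between the rows $n$ and $n+1$ with $n\notin\{0,1,3\}+6\Z$, which have strength $\beta>\alpha$. Let $\frac52<2\alpha Y<3$. The upward orbit of a horizontal side is $0,3,6,\dots$, and the downward orbit is $6,3,1,0,\dots$. Hence
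\[
f_{e_2}(Y)=3,\qquad f_{-e_2}(Y)=2.
\]
Take a rectangle of width $\gamma/Y$. As long as its height exceeds $2\alpha\gamma$, its vertical sides are pinned. Its lower side rises with speed $3/\gamma$ and its upper side descends with speed $2/\gamma$. Its centre therefore moves upwards with speed $1/(2\gamma)$, although the $\Gamma$-limit is the same as in the homogeneous medium.
\end{example}

\subsection{The case of dimension three}

On $\Z^3$ the scheme is again \eqref{scheme}, with the same $\mu$. Consider nearest-neighbour bonds whose strengths $(c^1,c^2,c^3)$ in the three coordinate directions are
\[
(\tfrac12,\tfrac32,1)\ \hbox{ if $i_3$ is even},\qquad(\tfrac32,\tfrac12,1)\ \hbox{ if $i_3$ is odd}.
\]
The fields with components $\pm c^a$ have zero divergence, so $W=[-1,1]^3$. The crystalline curvature of a horizontal face of a box $L_1\times L_2\times L_3$ is its perimeter divided by its area, that is, $2/L_1+2/L_2$.

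\begin{prop}\label{three}
Let $\tau=\frac54\e$. The horizontal faces of the boxes $4\times6\times50$ and $\frac{24}5\times\frac{24}5\times50$ have the same crystalline curvature $\frac56$. There are discrete flows whose limit is the first box at rest. There are also discrete flows whose limit is the second box with its horizontal faces moving inwards at speed $\frac45$, as long as its height exceeds $20$.
\end{prop}

\begin{proof}
Here $\mu=\frac45\e$. To a discrete box $\prod_a[n_a^-,n_a^+]$, with scaled side-lengths $L_a+o(1)$, we associate the admissible field
\[
z_{i,i+e_a}=c^a(i_3)\,\xi_a(i_a).
\]
The function $\xi_a$ equals $-1$ up to $n_a^-$, equals $1$ from $n_a^+-1$ on, and is affine in between. This field calibrates the box, and $\dv z\ge0$ everywhere. At a site of the box,
\begin{equation}\label{box}
\frac1\e\dv z(i)=\sum_{a:\ n_a^-<i_a<n_a^+}\frac{2c^a(i_3)}{L_a}+o(1).
\end{equation}
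Let $I^n$ be a box. Proposition~\ref{disc}, with $T=I^n$, gives $I^{n+1}\subset I^n$. Applied to the complements, it shows that $I^{n+1}$ contains a box $B\subset I^n$ provided that the field of $B$ satisfies
\begin{equation}\label{inner}
\frac1\e\dv z<\frac45|d_{I^n}|\qquad\hbox{on }B.
\end{equation}

For the first box, choose $I^0$ with its top and bottom layers at even heights, and let $B=I^0$. The sum in \eqref{box} is at most $\frac14+\frac12$ on these two layers, and at most $\frac34+\frac1{25}$ on the lateral faces. Both numbers are less than $\frac45$. At the other sites $|d_{I^0}|\ge2$, and the sum is at most $\frac34+\frac12+\frac1{25}<\frac85$. Hence $I^1=I^0$ for small $\e$, and the flow is at rest.

Now let $I^n$ be a box with $L_1=L_2=\frac{24}5$ and $L_3\ge20$. Let $B$ be $I^n$ without its top and bottom layers. On the lateral faces of $B$ the sum in \eqref{box} is at most $\frac58+\frac1{10}<\frac45$. At the other sites of $B$ we have $|d_{I^n}|\ge2$, and the sum is at most $\frac56+\frac1{10}<\frac85$. So \eqref{inner} holds, and $B\subset I^{n+1}$.

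It remains to show that the two extreme layers are removed. Let $T$ be the half-space below the top layer of $I^n$, and let $X=I^{n+1}\setminus T$. Take $\xi_3\equiv1$. For $a=1,2$ let $\xi_a$ be affine on $[n_a^--1,n_a^+]$, with values $-1$ and $1$ at the ends. The resulting field calibrates $T$. On $X$ we have $d_{I^n}=-1$ and
\[
\frac1\e\dv z=\frac{2(c^1+c^2)}{24/5}+o(1)=\frac56+o(1)>\frac45.
\]
By Proposition~\ref{disc}, $X$ is empty. The bottom layer is treated in the same way, so $I^{n+1}=B$. The horizontal faces thus move with speed $\e/\tau=\frac45$.
\end{proof}

All the inequalities in this proof are strict, so they persist under small changes of the side-lengths. The moving face may therefore have strictly smaller curvature than the pinned one. This also rules out a monotone law that is multivalued at its jumps, such as \eqref{ode}.

\end{document}
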